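\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rar}{\rightarrow}
\newcommand{\lar}{\longrightarrow}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\syz}{Syz}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\GL}{GL}
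\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The inverse problem for Jacobian syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The syzygies of the gradient ideal of a reduced form in $n+1$ variables make up a graded reflexive module of rank $n$. We prove that in characteristic zero, up to a shift, every graded reflexive module of rank $n$ arises in this way. Equivalently, every reflexive sheaf of rank $n$ on $\PP^n$ is a twist of the sheaf of logarithmic vector fields of a reduced hypersurface. In particular, this holds for every rank two vector bundle on the plane. The proof rests on an approximation theorem for the Saito matrices of free divisors in affine space. As applications, we determine the Bourbaki ideals of reduced plane curves, answering a question of Jardim, Nasrollah Nejad and Simis; we determine the Jacobian modules of such curves up to a shift; and we show that every even liaison class of locally Cohen--Macaulay subschemes of codimension two contains the singular scheme of a hypersurface.
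\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero and let $f\in R=k[x_0,\ldots,x_n]$ be a reduced form. Most of the homological theory of the hypersurface $V(f)$ is carried by the module $\syz(J_f)$ of syzygies of the gradient ideal $J_f$. Its sheaf is, up to a twist, Saito's sheaf of logarithmic vector fields \cite{Saito}. Freeness, near freeness, exponents and Bourbaki ideals are all read off this module, so it is a basic problem to decide which modules can occur.

For ideals with arbitrary generators, the theorem of Bruns \cite{Bruns} shows that a small number of generators puts essentially no restriction on a free resolution. The partial derivatives of a form, however, are tied by differential equations, and it is conceivable that these leave a homological trace. Jardim, Nasrollah Nejad and Simis open their paper \cite{JNS} with this issue: does homological behavior separate the gradient ideals of plane curves from the other ideals generated by three forms of the same degree? At the end of their Section~2 they pose a concrete version, namely, which codimension two Cohen--Macaulay ideals of $k[x,y,z]$ are Bourbaki ideals of reduced curves.

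The results known to us concern either numerical invariants or special families. Dolgachev and Kapranov \cite{DK} studied the Steiner bundles that come from generic hyperplane arrangements, and Faenzi and Marchesi \cite{FM} the sheaves that come from determinants. Dimca and Sticlaru \cite{DS1} realized all exponents of free and nearly free curves. Alvarenga, Lozano and Salehyan \cite{ALS} realized all Bourbaki degrees between $0$ and $d^2$ by curves of degree $d+1\geq 5$. The numerical comparison with arbitrary three-generated ideals is pursued in \cite{JMNR} and \cite{Monteiro}. In $\PP^3$, Migliore, Nagel and Schenck \cite{MNS} obtained Buchsbaum liaison classes from the singular schemes of plane arrangements, and \cite[Problem 7.5]{MN} asks which even liaison classes come from arrangements of hypersurfaces.

We solve the problem for the module itself, up to a shift and in any dimension:

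\begin{quote}
\emph{Every finitely generated graded reflexive $R$-module of rank $n$ is isomorphic, up to a shift, to $\syz(J_f)$ for some reduced form $f$.}
\end{quote}

Thus, rank and reflexivity are the only restrictions. The module is realized exactly, and not just through its Betti numbers or its deformation class. The forms that we construct are reducible and of very large degree; we make no claim about what happens in a prescribed degree.

The paper is organized as follows.

The first section fixes notation and introduces a topology on the field of rational functions, defined by finitely many valuations at infinity.

The second section contains the basic theorem. It holds on every smooth variety that contains a cylinder over a rational base, a class that includes flag varieties and all smooth projective rational surfaces. A reflexive sheaf is trivial on a suitable cylinder, so it is determined by its stalks at finitely many boundary divisors. This reduces the problem to an approximation theorem: up to scalar factors, the Saito matrices of free divisors in $\Af^n$ are dense among all invertible matrices of rational functions.

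The third section proves the approximation theorem, in two steps. First, over the field of functions of $n-1$ variables, we approximate a given matrix by letting explicit clusters of hypersurfaces collide. This solves the problem away from some divisor in $\Af^{n-1}$ over which we have no control. Next, we remove the defect along that divisor by pulling back under a rational map that is close to the identity at infinity. The map is built by induction on $n$. The background tools are classical: weak approximation, elementary transformations of ruled varieties, and pulling back logarithmic forms. For other constructions of free divisors by substitution, see \cite{BC}.

The last section gives the applications. A codimension two Cohen--Macaulay ideal turns out to be the Bourbaki ideal of a reduced curve exactly when it is generically a complete intersection. We also describe Jacobian modules, non-free loci, and the liaison classes of singular schemes.

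\section{Preliminaries}

Throughout, $k$ is a field of characteristic zero, and varieties are integral and separated. Derivations, differentials and field embeddings are taken over $k$. We write $\dlog g=dg/g$.

\subsection{Logarithmic derivations and syzygies}

Let $X$ be a smooth variety of dimension $n$ with function field $K$. A prime divisor $P$ of $X$ has a local ring $(\Oc_P,\fm_P)$ and a valuation $\ord_P$. Let $\pi$ be a uniformizer. The module $\Omega_P:=\Omega_{\Oc_P/k}$ is free, with a basis made of $d\pi$ and the differentials of any lift of a transcendence basis of the residue field. Set
\[
\Omega_P^{\log}:=\Omega_P+\Oc_P\dlog\pi\subset\Omega_K .
\]
This module contains $\dlog g$ for every $g\in K^*$.

For a reduced divisor $D\subset X$, let $T_X(-\log D)$ be the sheaf of derivations that preserve the ideal of $D$. It is reflexive of rank $n$. Its stalk at $P$ is dual to $\Omega_P^{\log}$ if $P\subset D$, and to $\Omega_P$ otherwise. We will use the fact that a reflexive sheaf is determined, inside its generic stalk, by its stalks at prime divisors \cite[Proposition 1.6]{Hartshorne}.

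For a reduced form $f\in R=k[x_0,\ldots,x_n]$ of degree $d+1$, we grade the syzygies of its partial derivatives as in \cite{JNS}:
\begin{equation}\label{presentation}
0\rar\syz(J_f)\lar R^{n+1}\lar J_f(d)\rar 0 .
\end{equation}
Let $\Tc_f$ be the sheaf of $\syz(J_f)$. Splitting off the Euler derivation gives
\begin{equation}\label{dictionary}
T_{\PP^n}(-\log V(f))\simeq\Tc_f(1).
\end{equation}

\subsection{Saito coframes}

Set $A=k[x_1,\ldots,x_n]$ and $K=k(x_1,\ldots,x_n)$. A \emph{coframe} is a $K$-basis of $\Omega_K$, written as a column. The group $\GL_n(K)$ acts simply transitively on coframes.

\begin{Definition}
Let $f\in A$ be reduced. A coframe $\eta$ is a \emph{Saito coframe} of $f$ if, for every prime divisor $P$ of $\Af^n$, it is a basis of $\Omega_P^{\log}$ when $P\mid f$ and a basis of $\Omega_P$ when $P\nmid f$.
\end{Definition}

By reflexivity, this says that $f$ is a free divisor and that the basis dual to $\eta$ is a basis of its module of logarithmic derivations.

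\subsection{Convergence at infinity}

\begin{Definition}
A nonempty finite set $\Sigma$ of discrete valuations of $K$, trivial on $k$, is \emph{admissible} if every $v\in\Sigma$ satisfies the following conditions:
\begin{enumerate}
\item[(A1)] $v(x_1)<0$;
\item[(A2)] there is a constant $C$ with $v(\partial g/\partial x_i)\geq v(g)-C$ for all $g\in K$ and all $i$.
\end{enumerate}
\end{Definition}

Condition (A2) holds whenever $v=\ord_P$ for a prime divisor $P$ of a smooth model of $K$. Indeed, as $\Omega_P$ is finitely generated, a derivation of $K$ maps $\Oc_P$ into $\pi^{-j}\Oc_P$ for some $j\geq0$, and so it lowers orders by at most $j+1$. Note also that an admissible set restricts to an admissible set on each subfield $F=k(x_1,\ldots,x_r)$ with $1\leq r\leq n$.

Fix an admissible $\Sigma$. A sequence $g_\lambda\in K$ tends to $0$ if $v(g_\lambda)\to\infty$ for all $v\in\Sigma$. It is \emph{bounded} if the numbers $v(g_\lambda)$ are bounded below. This defines a metrizable field topology on $K$ and on each $F$ as above. Every sequence in $k$ is bounded, and $x_1^{-\lambda}\to0$.

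Finite dimensional vector spaces over $K$ or $F$ are given the product topology. In particular, this topologizes the set of coframes and every finite extension $L$ of $F$. A sequence in a polynomial ring over $L$ is called convergent, or bounded, if the degrees are bounded and the coefficients are convergent, or bounded. Sequences need only be defined for large indices.

We record four elementary facts.
\begin{enumerate}
\item[(T1)] The map $d\colon K\rar\Omega_K$ is continuous. The field operations and the derivations $\partial/\partial x_i$ of $L$ are continuous, as one sees by writing them in an $F$-basis of $L$.
\item[(T2)] A nonzero polynomial with coefficients in $L$ does not vanish on any nonempty open subset of $F^j$, because such a subset contains a product of infinite sets.
\item[(T3)] If $\phi_\lambda,\psi\colon K\rar K$ are embeddings and $\phi_\lambda(x_i)\to\psi(x_i)$ for all $i$, then $\phi_\lambda(w)\to\psi(w)$ for every fixed rational function or $1$-form $w$.
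\item[(T4)] If $a_\lambda\to1$ in $K$, then $a_\lambda^{l_\lambda}\to1$ for \emph{arbitrary} integers $l_\lambda$. This is because $v(a^l-1)\geq v(a-1)$ when $v(a-1)>0$.
\end{enumerate}

\section{Reflexive sheaves as logarithmic sheaves}

\subsection{Basic theorem}

The following result will be proved in Section~\ref{sec:approx}.

\begin{Theorem}[Approximation]\label{approximation}
Let $n\geq2$, let $\Sigma$ be admissible, and let $\Uc$ be a nonempty open set of coframes. Then there are a reduced $f\in A$, a Saito coframe $\eta$ of $f$, and $s\in K^*$ such that $s\eta\in\Uc$. The polynomial $f$ can be chosen with arbitrarily many irreducible factors.
\end{Theorem}

We first derive the main result from it.

\begin{Theorem}\label{basic}
Let $X$ be a smooth variety of dimension $n\geq2$ with an open subset isomorphic to $\Af^1\times U$, where $U\subset\Af^{n-1}$ is open and nonempty. For every reflexive sheaf $E$ of rank $n$ on $X$ there are a reduced divisor $D\subset X$ and a line bundle $\mathcal L$ such that
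\[
E\simeq T_X(-\log D)\otimes\mathcal L .
\]
The divisor $D$ can be chosen with arbitrarily many components.
\end{Theorem}

\begin{proof}
Let $w$ be the coordinate of $\Af^1$, let $x_2,\ldots,x_n$ be those of $U$, and set $F'=k(x_2,\ldots,x_n)$. The restriction of $E$ to $\Af^1_{F'}$ is free. After shrinking $U$ we may therefore assume that $U$ is affine, that $E$ is free on $X^\circ=\Af^1\times U$, and that $X\setminus X^\circ$ contains a divisor. Let $\Sigma$ be the set of valuations of the prime divisors contained in $X\setminus X^\circ$.

\smallskip
{\bf Claim:} After shrinking $U$ further, there is $c\in\Oc(U)$ such that $x_1:=w+c$ satisfies $v(x_1)<0$ for all $v\in\Sigma$.
\smallskip

If $v\in\Sigma$ is trivial on $F'$, then $v(w)<0$, since otherwise $v$ would have a center on $X^\circ$. For such a $v$, any $c\in F'$ will do. By weak approximation, choose $c\in F'$ such that $v(c)<\min\{0,v(w)\}$ for all the remaining $v\in\Sigma$. Now remove from $U$ the polar divisor of $c$. Each valuation that is thereby added to $\Sigma$ has $v(w)=0$ and $v(c)<0$. This proves the claim.

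The functions $x_1,\ldots,x_n$ identify $X^\circ$ with an open subset of $\Af^n$, and $\Sigma$ is admissible. Fix a basis $\sigma_1,\ldots,\sigma_n$ of the dual sheaf $E^\vee$ on $X^\circ$. A coframe $\omega$ identifies the generic stalk of $E^\vee$ with $\Omega_K$ by $\sigma_i\mapsto\omega_i$. Let $\Uc$ be the set of coframes for which this map carries $E^\vee_P$ onto $\Omega_P$ for every prime divisor $P\subset X\setminus X^\circ$. For each such $P$, the condition describes a two-sided translate of $\GL_n(\Oc_P)$ in $\GL_n(K)$. Hence $\Uc$ is open, and it is nonempty by weak approximation.

Take $f,\eta,s$ as in Theorem~\ref{approximation}. Let $D$ be the closure in $X$ of $V(f)\cap X^\circ$, and let $Z=\sum\ord_P(s)P$, where $P$ runs over the prime divisors that meet $X^\circ$. Under the identification given by $s\eta$, the reflexive sheaves $E$ and $T_X(-\log D)\otimes\Oc_X(Z)$ have the same stalk at every prime divisor of $X$. Therefore they coincide. Finally, only a fixed number of prime divisors of $\Af^n$ miss $X^\circ$, which gives the last assertion.
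\end{proof}

Over an algebraically closed field, the hypothesis on $X$ is satisfied by affine and projective spaces, flag varieties, smooth projective toric varieties and smooth projective rational surfaces.

\subsection{The graded form}

\begin{Theorem}\label{graded}
Let $n\geq 2$ and let $M$ be a finitely generated graded module over $R=k[x_0,\ldots,x_n]$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $M$ is reflexive of rank $n$.
\item[\rm(b)] $M\simeq\syz(J_f)(j)$ for some reduced form $f\in R$ and some integer $j$.
\end{enumerate}
In this case, $f$ can be chosen with arbitrarily many irreducible factors.
\end{Theorem}

\begin{proof}
By \eqref{presentation}, $\syz(J_f)$ is a second syzygy module of rank $n$, so (b) implies (a). Conversely, Theorem~\ref{basic} and \eqref{dictionary} give $\widetilde M\simeq\Tc_f(j)$. Reflexive modules have depth at least two, hence are recovered from their sheaves by taking twisted global sections.
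\end{proof}

\section{Approximation by free divisors}\label{sec:approx}

In this section we fix an admissible set $\Sigma$ and use the reference coframe
\[
\tau=(dx_1,\ \dlog x_2,\ \ldots,\ \dlog x_n)^{\mathsf T}.
\]
When $n\geq2$ we write
\[
r=n-1,\qquad B=k[x_1,\ldots,x_r],\qquad F=k(x_1,\ldots,x_r),\qquad y=x_n ,
\]
so that $A=B[y]$ and $K=F(y)$. The letter $t$ stands for the sequence $t=x_1^{-\lambda}$. It tends to $0$, while $\dlog t=-\lambda\dlog x_1$ stays bounded.

\subsection{Colliding hypersurfaces}

Let $n\geq2$, let $L$ be a finite extension of $F$, and let $z$ be a variable. The $L[z]$-module $\der(L[z])$ has a basis $\partial_z,\partial_1,\ldots,\partial_r$ dual to $dz,dx_1,\ldots,dx_r$. We think of $c\in L$ as the hypersurface $z=c(x)$. Accordingly, a derivation $\theta$ is \emph{tangent to $c$} if $\theta(z-c)$ vanishes at $z=c$. Here $z-c$ can be replaced by any local parameter at $c$.

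The first lemma describes what remains of the tangency conditions when a suitable cluster of hypersurfaces collapses onto $z=0$.

\begin{Lemma}\label{cluster}
Let $b_1,\ldots,b_r\in L$, let $\xi=\partial_z+\sum_jb_j\partial_j$, and let $\kappa\in\{3,4\}$. For $\lambda\gg0$ there is a set $Z_\lambda\subset L$ of $\kappa+4r$ elements, containing $0,-t,-2t$, with the following properties.
\begin{enumerate}
\item[\rm(a)] The elements of $Z_\lambda$ tend to $0$. They are the values at $(b_1,\ldots,b_r,t)$ of polynomials over $F$ that depend only on $\kappa$.
\item[\rm(b)] Every element of $z^\kappa L[z]\,\xi+z^4\der(L[z])$ is the limit of a sequence in $\der(L[z])$ whose $\lambda$th term is tangent to all elements of $Z_\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T$ be a variable. For $1\leq j\leq r$ and $\gamma\in\{1,2,3,4\}$, the equation
\[
z\bigl(\gamma(x_j-b_jz)-1\bigr)=T
\]
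has a unique solution $z\in TL[[T]]$. Let $\zeta_{j\gamma}(T)=T/(\gamma x_j-1)+\cdots$ be the sum of its terms of degree at most $4$. Set
\[
Z_\lambda=\{-it\mid 0\leq i<\kappa\}\cup\{\zeta_{j\gamma}(t)\mid 1\leq j\leq r,\ 1\leq\gamma\leq4\}.
\]
After division by $t$ these elements have distinct limits, so they are distinct for $\lambda\gg0$. Item (a) is clear.

To prove (b), we find coordinates in which the cluster is a union of level sets. In the local ring $L[T]_{(T)}$ one has
\[
x_j-b_j\zeta_{j\gamma}\equiv\frac{\zeta_{j\gamma}+T}{\gamma\,\zeta_{j\gamma}}\pmod{T^4}.
\]
For fixed $j$, the differences of the four nodes $\zeta_{j\gamma}$ have order one in $T$. The denominators in Lagrange's interpolation formula thus have order three. Interpolating the errors in the above congruence, we get $\tilde x_j\in L[T]_{(T)}[z]$ such that $\tilde x_j\equiv x_j-b_jz\pmod T$ and $\gamma z\tilde x_j=z+T$ at $z=\zeta_{j\gamma}$, for each $\gamma$.

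Now substitute $T=t$. Then $\tilde x_j\to x_j-b_jz$, and the polynomial
\[
G_{j\gamma}:=\gamma z\tilde x_j-z-t\in L[z]
\]
vanishes at $\zeta_{j\gamma}(t)$. For $\lambda\gg0$ this zero is simple, since the value there of $\partial_zG_{j\gamma}$ tends to $\gamma x_j-1\neq0$. Likewise, neither $z$ nor $\tilde x_j$ vanishes there. Put $u=z/t$ and $w=1+1/u$. It follows that
\[
u+i\qquad\text{and}\qquad\gamma-\frac{w}{\tilde x_j}=\frac{G_{j\gamma}}{z\tilde x_j}
\]
are local parameters at $-it$ and at $\zeta_{j\gamma}(t)$, respectively.

Consider the matrix whose rows express the forms
\[
t\,du=dz-z\dlog t,\quad d\tilde x_1,\ \ldots,\ d\tilde x_r
\]
in the basis $dz,dx_1,\ldots,dx_r$. Its entries are bounded sequences in $L[z]$, by (T1). Let $\Delta$ be its determinant, and let $D_0,\ldots,D_r\in\der(L[z])$ be the columns of its adjugate. Thus $D_0(u)=\Delta/t$ and $D_j(\tilde x_j)=\Delta$ for $j\geq1$, while all other values of the $D_i$ on $u,\tilde x_1,\ldots,\tilde x_r$ are zero. Define
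\[
\theta_0=\prod_{i=2}^{\kappa-1}(z+it)\cdot\Bigl(z(z+t)D_0-t\sum_{j=1}^r\tilde x_jD_j\Bigr),
\qquad
\theta_j=\prod_{\gamma=1}^4G_{j\gamma}\cdot D_j\quad(1\leq j\leq r).
\]

\smallskip
{\bf Claim:} The derivations $\theta_0,\ldots,\theta_r$ are tangent to all elements of $Z_\lambda$.
\smallskip

We have $\theta_0(u)=(\Delta/t)\prod_{i=0}^{\kappa-1}(z+it)$, and $\theta_j(u)=0$ for $j\geq1$. This settles the points $-it$. The derivation in the large parentheses multiplies both $w$ and $\tilde x_j$ by $-t\Delta$, so $\theta_0$ kills $w/\tilde x_j$. So does $\theta_i$ for $i\neq0,j$. Finally, $\theta_j$ vanishes at $\zeta_{j\gamma}(t)$. This proves the claim.

Let $\bar L\supset L$ be the ring of bounded sequences in $L$ modulo sequences tending to $0$. The classes of bounded sequences of derivations tangent to $Z_\lambda$ form an $\bar L[z]$-submodule $\bar\Lambda\subset\bar L[z]^n$. We must show that it contains $z^4\bar L[z]^n$ and $z^\kappa\xi$.

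Every multiple of $\prod_{c\in Z_\lambda}(z-c)$ in $\der(L[z])$ is tangent, so $\bar\Lambda\supset z^{\kappa+4r}\bar L[z]^n$. By the claim, $\bar\Lambda$ also contains the classes
\[
\bar\theta_0=z^\kappa\bar D_0,\qquad\bar\theta_j=z^4U_j\bar D_j,\qquad\text{where } U_j=\prod_\gamma\bigl(\gamma(x_j-b_jz)-1\bigr).
\]
At $z=0$ the classes of our forms are $dz$ and $dx_j-b_j\,dz$. Hence $\bar D_0\equiv\xi$ and $\bar D_j\equiv\partial_j$ modulo $z$. As $U_j(0)\in L^*$, the matrix with columns $\bar D_0,U_1\bar D_1,\ldots,U_r\bar D_r$ is invertible modulo any power of $z$. Since $\kappa\leq4$, we get $\bar\Lambda\supset z^4\bar L[z]^n$. Since $\kappa\geq3$, we have $z^\kappa\xi\equiv z^\kappa\bar D_0\pmod{z^4}$, so $z^\kappa\xi\in\bar\Lambda$ as well.
\end{proof}

\subsection{Logarithmic matrices}

Let $\be_1,\ldots,\be_n$ be the basis dual to $\tau$; in particular, $\be_n=y\,\partial/\partial y$. We identify $L[y]^n$ with the module
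\[
\Dc=\bigoplus_i L[y]\be_i\subset\der(L[y])
\]
of derivations tangent to $0$. For $c\in L^*$, tangency of $\theta\in\Dc$ to $c$ is one nontrivial linear condition on the value $\theta(c)\in L^n$. An $n\times n$ matrix of polynomials in $y$ is \emph{monic of degree $m$} if it equals $y^mI$ plus terms of lower degree.

\begin{Definition}
Let $M$ be a monic $n\times n$ matrix over $F[y]$ whose determinant $h$ is squarefree and satisfies $h(0)\neq0$.
\begin{enumerate}
\item[(i)] $M$ is \emph{logarithmic} if its columns are tangent to all roots of $h$.
\item[(ii)] $M$ is \emph{transversal} if, for every root $c$ of $h$, the line $\ker M(c)$ is not tangent to $c$.
\end{enumerate}
\end{Definition}

The identity matrix is transversal. A logarithmic matrix $M$ of degree $m$ solves our problem over $F$, in the following sense. Let $\omega=M^{-1}\tau$ be the coframe dual to its columns, and let $Q$ be a closed point of $\Af^1_F$. Then:
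\begin{equation}\label{generic}
\begin{gathered}
\omega\text{ is a basis of }\Omega_Q^{\log}\text{ if }Q\mid yh,\ \text{ and of }\Omega_Q\text{ if }Q\nmid yh;\\
y^m\omega\text{ is a basis of }\Omega_\infty^{\log}.
\end{gathered}
\end{equation}
Indeed, if $Q\mid h$, the columns of $M$ lie in the dual of $\Omega_Q^{\log}$, which has colength one in the dual of $\Omega_Q$, and $\det M$ is a uniformizer. At the other finite points $M$ is invertible, and at infinity $y^{-m}M$ is invertible.

\begin{Lemma}\label{transversal}
The matrices $sN$, with $s\in K^*$ and $N$ transversal, are dense in $\GL_n(K)$.
\end{Lemma}

\begin{proof}
The closure of this set is stable under scalars, so it suffices to approximate a matrix $N_0$ over $F[y]$. For $j>\deg N_0$, the matrices $N_0+ty^jI$ tend to $N_0$ and are scalar multiples of monic ones. Thus we may assume that $N_0$ is monic of degree $j$. The discriminant and the constant term of the determinant are nonzero polynomials on the space of such matrices, as diagonal examples show. By (T2) we may assume that neither vanishes at $N_0$.

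For $g\in\GL_n(F)$, the monic matrix $gN_0g^{-1}$ has the same determinant, and its kernel at a root $c$ is $g\ker N_0(c)$. Tangency of this line to $c$ is the vanishing of a nonzero linear form in the entries of $g$. By (T2), there are $g$ arbitrarily close to $I$ for which $gN_0g^{-1}$ is transversal.
\end{proof}

\begin{Proposition}\label{horizontal}
Let $N$ be transversal. Let $\rho\in F[y]$ be a monic squarefree multiple of $\det N$, of positive degree, with $\rho(0)\neq0$. Then for $\lambda\gg0$ there are logarithmic matrices $M_\lambda$ of degree $m=4\deg\rho-\deg N$ such that
\[
M_\lambda\to\rho^4N^{-1}
\]
coefficientwise, and $\det M_\lambda$ is divisible by $\rho(y)\rho(y+t)\rho(y+2t)$.
\end{Proposition}

\begin{proof}
The matrix $M_\infty:=\rho^4N^{-1}=(\rho^4/\det N)\adj N$ is monic of degree $m>0$. Let $L$ be a splitting field of $\rho$, and let $\Lambda\subset\Dc$ be the submodule generated by the columns of $M_\infty$.

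Let $c$ be a root of $\rho$ and set $z=y-c$. If $\det N(c)\neq0$, put $\kappa_c=4$ and $b_1=\cdots=b_r=0$. If $\det N(c)=0$, put $\kappa_c=3$. In this case, by transversality, $\ker N(c)$ is spanned by the value at $c$ of a unique derivation $\xi=\partial_z+\sum b_j\partial_j$ with $b_j\in L$. The columns of $\adj N(c)$ lie in this kernel. In both cases, therefore,
\begin{equation}\label{inclusion}
\Lambda\subset z^{\kappa_c}L[z]\,\xi+z^4\der(L[z]).
\end{equation}

Let $Z_{c,\lambda}$ be the set given by Lemma~\ref{cluster}. Let $h_{c,\lambda}\in L[y]$ be the monic polynomial with roots $c+Z_{c,\lambda}$, and set $h_\lambda=\prod_ch_{c,\lambda}$. For $\lambda\gg0$ the roots of $h_\lambda$ are distinct and nonzero. Their number is
\[
\sum_c(\kappa_c+4r)=4n\deg\rho-n\deg N=nm .
\]
By Lemma~\ref{cluster}(a), they are permuted by the Galois group of $L/F$. Also, $\rho(y)\rho(y+t)\rho(y+2t)$ divides $h_\lambda$. Let $\Lambda_\lambda\subset\Dc$ be the submodule of derivations tangent to all roots of $h_\lambda$. It has colength $nm$ and contains $h_\lambda\Dc$.

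\smallskip
{\bf Claim:} Every $\theta\in\Lambda$ is the limit of a sequence $\theta_\lambda\in\Lambda_\lambda$.
\smallskip

Such limits form an $L[y]$-submodule $\Lambda'\subset\Dc$. Write $h_c=(y-c)^{\kappa_c+4r}$ and $h_\infty=\prod_c h_c$ for the limits of $h_{c,\lambda}$ and $h_\lambda$. Clearly $h_\infty\theta\in\Lambda'$. By \eqref{inclusion} and Lemma~\ref{cluster}(b), for each $c$ there is a sequence in $\der(L[y])$, tangent to the roots of $h_{c,\lambda}$, that tends to $\theta$. Multiplying it by $yh_\lambda/h_{c,\lambda}$ shows that $(yh_\infty/h_c)\theta\in\Lambda'$. The polynomials $h_\infty$ and $yh_\infty/h_c$, for varying $c$, have no common root. Hence $\theta\in\Lambda'$, as claimed.

Let $\Dc_{<j}$ be the space of vectors of degree less than $j$. Since $M_\infty$ is monic,
\[
\Dc_{<nm}=(\Lambda\cap\Dc_{<nm})\oplus\Dc_{<m}.
\]
By the claim, followed by division with remainder by $h_\lambda$, a basis of $\Lambda\cap\Dc_{<nm}$ is a limit of tuples in $\Lambda_\lambda\cap\Dc_{<nm}$. Adjoining a fixed basis of $\Dc_{<m}$, we obtain for $\lambda\gg0$ bases of $\Dc_{<nm}$ that converge to a basis. Expand $y^m\be_j$ in these bases. This gives elements of $\Lambda_\lambda\cap(y^m\be_j+\Dc_{<m})$ that tend to the $j$th column of $M_\infty$. They are the columns of monic matrices $M_\lambda\to M_\infty$ over $L[y]$.

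The determinant of $M_\lambda$ is monic of degree $nm$ and vanishes at all roots of $h_\lambda$, so it equals $h_\lambda$. Comparing colengths, the columns of $M_\lambda$ generate $\Lambda_\lambda$. Hence $\Lambda_\lambda\cap\Dc_{<m}=0$, and $M_\lambda$ is the only monic matrix of degree $m$ with columns in $\Lambda_\lambda$. The Galois group commutes with the $\be_i$, so it preserves $\Lambda_\lambda$ and fixes $M_\lambda$. Thus $M_\lambda$ has entries in $F[y]$.
\end{proof}

\subsection{Passing from \texorpdfstring{$F[y]$}{F[y]} to the polynomial ring}

A logarithmic matrix gives no information at the divisors of $\Af^{n-1}$ where its coefficients have poles. To deal with them we use the following auxiliary notion, which makes sense for all $n\geq1$.

\begin{Definition}\label{datum}
Let $0\neq g\in A$. A \emph{$g$-datum} $(\phi,f,\eta,a,p,q)$ consists of an embedding $\phi\colon K\rar K$, a reduced $f\in A$, a Saito coframe $\eta$ of $f$, an element $a\in K^*$, and nonzero coprime $p,q\in A$, such that for every prime divisor $P$ of $\Af^n$:
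\begin{enumerate}
\item[(D1)] if $P\nmid f$, then $\phi(A[1/g])\subset\Oc_P$ and $d\phi(x_1),\ldots,d\phi(x_n)$ is a basis of $\Omega_P$;
\item[(D2)] $\ord_P(a)\neq0$ if and only if $P\mid f$;
\item[(D3)] if $P\mid pq$, then $\ord_P(a)>0$.
\end{enumerate}
A sequence of $g$-data is \emph{standard} if along it
\[
\phi(x_i)\to x_i\ \ (1\leq i\leq n),\qquad a\to1,\qquad p/q\to1,\qquad pq\,\eta\to\tau .
\]
\end{Definition}

\begin{Proposition}\label{standard}
For every $n\geq1$, every admissible $\Sigma$ and every $0\neq g\in A$, there is a standard sequence of $g$-data.
\end{Proposition}

We prove this by induction on $n$ in the next subsection. The lemma below serves both for the inductive step and for Theorem~\ref{approximation}. The idea is to send the troublesome divisors very close to $y=\infty$, where a monic matrix is nearly scalar. For $\delta\in F^*$, let $\psi_\delta\colon K\rar K$ be the embedding that fixes $F$ and has
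\[
\psi_\delta(y)=y+\delta^2/y .
\]
It corresponds to a double cover of $\PP^1_F$ branched over $\pm2\delta$, which sends both $0$ and $\infty$ to $\infty$.

\begin{Lemma}\label{lifting}
Let $n\geq2$ and assume Proposition~\ref{standard} in dimension $n-1$. Let $M$ be a logarithmic matrix of degree $m$, with $h=\det M$ and $\omega=M^{-1}\tau$. Let $\delta\in F^*$ satisfy $h(2\delta)=h(-2\delta)=0$, and write $\psi=\psi_\delta$. Let $H$ be the set of closed points of $\PP^1_F$ consisting of $\infty$ and the prime factors of $yh$.
\begin{enumerate}
\item[\rm(a)] The coframe $\psi(\omega)$ is a limit of coframes $s\eta$, where $s\in K^*$ and $\eta$ is a Saito coframe of a polynomial having at least as many irreducible factors as $h$ has in $F[y]$.
\item[\rm(b)] Suppose given, in addition:
\begin{itemize}
\item $0\neq g\in A$, all of whose prime factors in $F[y]$ lie in $H$;
\item $a\in K^*$, vanishing at $\infty$, whose divisor on $\PP^1_F$ has support exactly $H$;
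\item coprime monic $p,q\in F[y]$ of degree $m/2$, all of whose roots are zeros of $a$.
\end{itemize}
Then there is a sequence of $g$-data $(\phi,f,\eta,\tilde a,\tilde p,\tilde q)$ along which
\[
\phi(x_i)\to\psi(x_i),\qquad\tilde a\to\psi(a),\qquad\tilde p/\tilde q\to\psi(p/q),\qquad\tilde p\tilde q\,\eta\to\psi(pq\,\omega).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $0\neq g_0\in B$ such that $x_1,\ldots,x_r,\delta$ are units of $B[1/g_0]$ and $M$ has entries in $B[1/g_0][y]$. Set
\[
S=B[1/g_0][y,1/(yh)],
\]
so that $M\in\GL_n(S)$. In case (b), the elements $g,a,p,q$ are units of $F[y,1/(yh)]$, and we choose $g_0$ so that they are units of $S$.

Take a standard sequence of $g_0$-data $(\phi_0,f_0,\eta_0,a_0,p_0,q_0)$ in the variables $x_1,\ldots,x_r$. For the moment we fix one term of this sequence. Set
\[
\ell_\pm=q_0(y+1)\pm p_0(y-1),\qquad u=\ell_+/\ell_- .
\]
The polynomials $\ell_\pm\in B[y]$ are primitive, and $u$ is a fractional linear function of $y$ with determinant $4p_0q_0$. A direct computation gives
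\begin{equation}\label{dlogu}
\frac{\dlog u}{p_0q_0}=\frac{4\,dy+2(y^2-1)\dlog(p_0/q_0)}{\ell_+\ell_-}.
\end{equation}
Let $l$ be a large positive integer, and put $\alpha=a_0^{-l}$ and $\bar\delta=\phi_0(\delta)$. Extend $\phi_0$ to an embedding $\phi\colon K\rar K$ by
\[
\phi(y)=\alpha u+\frac{\bar\delta^2}{\alpha u}=\frac{Y_1}{Y_0},\qquad Y_0,Y_1\in A\text{ coprime}.
\]
Define a coframe $\beta$ and a matrix $G$ by
\[
\beta=\begin{pmatrix}\eta_0\\[2pt](\dlog\phi(y)-\dlog\alpha)/(p_0q_0)\end{pmatrix},
\qquad G\,\phi(\tau)=p_0q_0\,\beta .
\]
Both $\eta_0$ and $\phi(\tau_1),\ldots,\phi(\tau_r)$ are $F$-bases of $\Omega_F$, and $-\dlog\alpha=l\dlog a_0$. Therefore
\begin{equation}\label{shapeG}
G=\begin{pmatrix}G'&0\\ lG''&1\end{pmatrix}\in\GL_n(F),\qquad\text{with $G',G''$ independent of $l$}.
\end{equation}
Our candidate for a Saito coframe is
\begin{equation}\label{eta}
\eta:=\frac{G\,\phi(\omega)}{p_0q_0Y_0^m}=\frac{G\,\phi(y^m\omega)}{p_0q_0Y_1^m}.
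\end{equation}

A prime divisor of $\Af^n$ is either \emph{horizontal}, that is, a closed point of $\Af^1_F$, or \emph{vertical}, of the form $\Gamma\times\Af^1$. If $P$ is horizontal, then $\phi^{-1}(\Oc_P)=\Oc_Q$ for a closed point $Q$ of $\PP^1_F$, and we say that $P$ lies over $Q$. Let $f\in A$ be the product of $f_0$ and of the irreducible equations of the horizontal divisors lying over $H$. It is reduced. At most one point of $H$ has no horizontal divisor over it, so $f$ has at least as many factors as $h$.

We check in three claims that $\eta$ is a Saito coframe of $f$ for $l\gg0$.

\smallskip
{\bf Claim 1:} Let $P$ be horizontal, lying over $Q$. If $Q\in H$, then $\eta$ is a basis of $\Omega_P^{\log}$. If $Q\notin H$, then $\phi(S)\subset\Oc_P$, and both $\phi(\tau)$ and $\eta$ are bases of $\Omega_P$.
\smallskip

The map $\phi$ takes a basis of $\Omega_F$ to a basis of $\Omega_F$, and a uniformizer at $Q$ to a unit times a positive power of a uniformizer at $P$. As the characteristic is zero, it takes bases of $\Omega_Q^{\log}$ to bases of $\Omega_P^{\log}$. Moreover, $\phi$ is the composite of a finite separable extension of constants and a double cover branched over $\pm2\bar\delta$. If $Q\notin H$ it is thus unramified at $P$, and takes bases of $\Omega_Q$ to bases of $\Omega_P$. Finally, $Y_0$ is a unit at $P$ if $Q\neq\infty$, and $Y_1$ is a unit if $Q=\infty$. The claim follows from \eqref{generic}, \eqref{shapeG} and \eqref{eta}.

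\smallskip
{\bf Claim 2:} Let $P=\Gamma\times\Af^1$ with $\Gamma\nmid f_0$. Then $\phi(S)\subset\Oc_P$, and both $\phi(\tau)$ and $\eta$ are bases of $\Omega_P$.
\smallskip

By (D1)--(D3), we have $\phi_0(B[1/g_0])\subset\Oc_\Gamma$, and $\alpha,\bar\delta,p_0,q_0$ are units at $\Gamma$. Hence the residue of $u$ at $P$ is a fractional linear function of $y$ over $k(\Gamma)$, and the residue of $\phi(y)$ is a nonconstant rational function of $y$. It follows that $\phi(y)$, $\phi(h)$, $\partial\phi(y)/\partial y$ and $Y_0$ are units at $P$. In particular, $\phi(S)\subset\Oc_P$. Both $\eta_0$ and $\phi(\tau_1),\ldots,\phi(\tau_r)$ are bases of $\Omega_\Gamma$. Therefore $\phi(\tau)$ and $\beta$ are bases of $\Omega_P$. So $G\in\GL_n(\Oc_P)$, and \eqref{eta} gives the claim.

\smallskip
{\bf Claim 3:} Let $P=\Gamma\times\Af^1$ with $\Gamma\mid f_0$. Then $\ord_P\phi(y)\to-\infty$ as $l\to\infty$, and $\eta$ is a basis of $\Omega_P^{\log}$ for $l\gg0$.
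\smallskip

The forms $\eta_0,dy$ are a basis of $\Omega_P^{\log}$, and the span of $\eta_0$ contains $\dlog F^*$. The $\ell_\pm$, and hence $u$, are units at $P$. By \eqref{dlogu}, the forms $\eta_0,\ (\dlog u)/(p_0q_0)$ are also a basis of $\Omega_P^{\log}$. With $\sigma=(\bar\delta/(\alpha u))^2$ we have $\phi(y)=\alpha u(1+\sigma)$, so
\begin{equation}\label{lastentry}
\dlog\phi(y)-\dlog\alpha=\dlog u+\frac{\sigma}{1+\sigma}\dlog\sigma .
\end{equation}
By (D2), $\ord_P(a_0)\neq0$, and there are two cases.

If $\ord_P(a_0)>0$, then $\ord_P\alpha\to-\infty$ and $\ord_P\sigma\to+\infty$. For $l\gg0$ we have $\ord_P\phi(y)=\ord_P\alpha$, and the last entry of $\beta$ is congruent to $(\dlog u)/(p_0q_0)$ modulo $\fm_P\Omega_P^{\log}$.

If $\ord_P(a_0)<0$, then $\ord_P\alpha\to+\infty$ and $\ord_P\sigma\to-\infty$. For $l\gg0$ we have $\ord_P\phi(y)=\ord_P(\bar\delta^2/\alpha)$, and \eqref{lastentry} is congruent to $-\dlog u+2\dlog(\bar\delta/\alpha)$ modulo $\fm_P\Omega_P^{\log}$. In this case $p_0q_0$ is a unit, by (D3).

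In both cases $\ord_P\phi(y)\to-\infty$, and $\beta$ is a basis of $\Omega_P^{\log}$ for $l\gg0$. Write $M=y^mI+\sum_{i=1}^my^{m-i}C_i$. By \eqref{eta},
\[
\eta=Y_1^{-m}\Bigl(I+\sum_{i=1}^m\phi(y)^{-i}\,G\,\phi_0(C_i)\,G^{-1}\Bigr)^{-1}\beta .
\]
By \eqref{shapeG}, the orders at $P$ of the entries of $G^{\pm1}$ are bounded below independently of $l$. For $l\gg0$, the matrix in parentheses is thus congruent to $I$ modulo $\fm_P$, and $Y_1$ is a unit. This proves the claim.

\smallskip
Only finitely many divisors occur in Claim 3, so one value of $l$ serves for all of them. We now let the $g_0$-datum run through the standard sequence, choosing such an $l$ for each term. Then $u\to y$ because $p_0/q_0\to1$, and $\bar\delta\to\delta$. By (T4), $\alpha\to1$ however large the integers $l$ are, and so $\dlog\alpha\to0$. Thus $\phi(x_i)\to\psi(x_i)$ for all $i$. Both $\phi(\tau)$ and $p_0q_0\beta$ tend to $\psi(\tau)$, whence $G\to I$. By (T3),
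\[
p_0q_0Y_0^m\,\eta=G\,\phi(\omega)\to\psi(\omega).
\]
This proves (a).

For (b), set
\[
p^\sharp=Y_0^{m/2}\phi(p)=Y_1^{m/2}\phi(y^{-m/2}p),
\]
define $q^\sharp$ likewise, and put
\[
\tilde a=\phi(a),\qquad\tilde p=p_0p^\sharp,\qquad\tilde q=q_0q^\sharp .
\]
Since $\tilde p/\tilde q=(p_0/q_0)\phi(p/q)$ and $\tilde p\tilde q\,\eta=G\,\phi(pq\,\omega)$, the stated limits hold. Condition (D1) follows from Claims 1 and 2, because $A[1/g]\subset S$. It remains to compute orders at each prime divisor $P$, enlarging $l$ if necessary.

If $P\nmid f$, then $\tilde a,p^\sharp,q^\sharp$ are units at $P$, because $\phi(S)\subset\Oc_P$.

If $P\mid f$ is horizontal and lies over $Q$, then $\ord_P\tilde a$ is a positive multiple of $\ord_Qa\neq0$. The order of $p^\sharp$ is a positive multiple of $\ord_Qp$ if $Q\neq\infty$, and is zero if $Q=\infty$. The same holds for $q^\sharp$.

If $P\mid f$ is vertical, then $\ord_P\phi(1/y)$ is as large as we wish, by Claim 3. The functions $a$, $y^{-m/2}p$, $y^{-m/2}q$ take the values $0,1,1$ at $y=\infty$, and the images of their coefficients under $\phi_0$ do not depend on $l$. Hence, for $l\gg0$, $\ord_P\tilde a>0$ while $p^\sharp$ and $q^\sharp$ are units.

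Therefore $p^\sharp$ and $q^\sharp$ are coprime polynomials without vertical factors. It follows that $\tilde p,\tilde q\in A$ are coprime and that (D2) and (D3) hold.
\end{proof}

\subsection{End of the proof}

In both arguments below, we choose first $\delta$, then $\lambda$, and only then apply Lemma~\ref{lifting}. Note that if a sequence in $F[y]$ converges coefficientwise, then its image under a fixed $\psi_\delta$ converges in $K$ to the image of the limit.

\begin{proof}[Proof of Proposition~\ref{standard}]
Let $n=1$. By (A1), the topology is that of the degree valuation of $k(x_1)$. Let $\rho$ run through squarefree polynomials of increasing degree that are divisible by all prime factors of $g$. Choose distinct $c_1,c_2,c_3\in k^*$ such that the $\rho_i=\rho+c_i$ are squarefree. Take $\phi=\mathrm{id}$ and
\[
f=\rho\rho_1\rho_2\rho_3,\qquad\eta=\frac{dx_1}{f},\qquad a=\frac{\rho_1\rho_2}{\rho\rho_3},\qquad p=\rho_1^2,\qquad q=\rho_2^2 .
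\]
These are $g$-data. They form a standard sequence because $\rho_i/\rho\to1$.

Let $n\geq2$. Given an open neighborhood $\mathcal V$ of $(x_1,\ldots,x_n,1,1,\tau)$, we must find a $g$-datum $(\phi,f,\eta,\tilde a,\tilde p,\tilde q)$ with
\[
(\phi(x_1),\ldots,\phi(x_n),\ \tilde a,\ \tilde p/\tilde q,\ \tilde p\tilde q\,\eta)\in\mathcal V .
\]
For $\delta\in F^*$ put
\[
a_\delta=\frac{y}{(y-2\delta)(1-\delta y)} .
\]
As $\delta\to0$ we have $\psi_\delta(y)\to y$ and $\psi_\delta(a_\delta)\to1$. Fix $\delta$ such that, with $\psi=\psi_\delta$,
\[
(\psi(x_1),\ldots,\psi(x_n),\ \psi(a_\delta),\ 1,\ \psi(\tau))\in\mathcal V .
\]
Let $\rho\in F[y]$ be the monic squarefree polynomial whose roots are $\pm2\delta$, $1/\delta$ and the nonzero roots of $g\in F[y]$. Proposition~\ref{horizontal} with $N=I$ gives logarithmic matrices $M_\lambda\to\rho^4I$ of degree $m=4\deg\rho$. Put $h_\lambda=\det M_\lambda$ and
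\[
a=a_\delta\,h_\lambda/\rho^{4n},\qquad p=\rho(y+t)^2,\qquad q=\rho(y+2t)^2 .
\]
The zeros of $a$ are $0$, $\infty$ and the roots of $h_\lambda/\rho$, and its poles are the roots of $\rho$. As $h_\lambda$ is squarefree, $p$ and $q$ are coprime and their roots are roots of $h_\lambda/\rho$. Thus the hypotheses of Lemma~\ref{lifting}(b) hold. As $\lambda\to\infty$,
\[
\psi(a)\to\psi(a_\delta),\qquad\psi(p/q)\to1,\qquad\psi(pq\,M_\lambda^{-1}\tau)\to\psi(\tau).
\]
For a fixed large $\lambda$, the lemma therefore provides the required datum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approximation}]
Replacing $\Uc$ by the open set $K^*\Uc$, we may assume that it is stable under scalars. By Lemma~\ref{transversal}, $N\tau\in\Uc$ for some transversal $N$. By (T3), we can fix $\delta\in F^*$ with $\psi_\delta(N\tau)\in\Uc$. Choose $\rho$ as in Proposition~\ref{horizontal}, vanishing at $\pm2\delta$ and with as many irreducible factors as we wish. The resulting logarithmic matrices satisfy
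\[
\psi_\delta(\rho^4M_\lambda^{-1}\tau)\to\psi_\delta(N\tau).
\]
Hence $\psi_\delta(M_\lambda^{-1}\tau)\in\Uc$ for some $\lambda$. Now apply Lemma~\ref{lifting}(a) to $M_\lambda$.
\end{proof}

\section{Applications}

From now on $k$ is algebraically closed, and $\fm$ is the irrelevant ideal of $R=k[x_0,\ldots,x_n]$, with $n\geq 2$.

\subsection{Gradient ideals versus arbitrary ideals}

For $n=2$, the next statement settles the comparison raised in the introduction of \cite{JNS}, as far as it concerns properties of the syzygies that are invariant under shifts.

\begin{Corollary}\label{ideals}
Let $I\subset R$ be generated by $n+1$ nonzero forms, and let $M$ be their module of syzygies. There is a reduced form $f$ such that, up to shifts, $\syz(J_f)\simeq M$ and
\begin{align*}
\Tor_i^R(R/J_f,k)&\simeq\Tor_i^R(R/I,k)&&\text{for } i\geq3,\\
H^i_\fm(R/J_f)&\simeq H^i_\fm(R/I)&&\text{for } 0\leq i\leq n-2.
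\end{align*}
\end{Corollary}

\begin{proof}
The module $M$ is reflexive of rank $n$, so Theorem~\ref{graded} applies. In the stated ranges, the modules on the right are $\Tor_{i-2}^R(M,k)$ and $H^{i+2}_\fm(M)$, and similarly for $J_f$.
\end{proof}

\begin{Corollary}
A closed subset $Z\subset\PP^n$ is the locus where $T_{\PP^n}(-\log D)$ fails to be locally free, for some reduced hypersurface $D$, if and only if $Z$ has codimension at least three.
\end{Corollary}

\begin{proof}
A reflexive sheaf on $\PP^n$ is locally free in codimension two. Conversely, $Z$ is the zero set of an ideal $I$ generated by $n+1$ forms. Their syzygy sheaf is locally free off $Z$. It is not free at any point of $Z$, since there the quotient by $I$ has projective dimension at least three. Apply Corollary~\ref{ideals}.
\end{proof}

\subsection{The Bourbaki ideals of plane curves}

Let $n=2$, and let $f$ be a reduced form of degree $d+1$ which is not a free divisor. By \cite[Theorem 2.1]{JNS} (see also \cite{DS2}), a minimal generator $\epsilon\in\syz(J_f)$ of degree $e$ gives an exact sequence
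\begin{equation}\label{bourbaki}
0\rar R(-e)\stackrel{\epsilon}{\lar}\syz(J_f)\lar I_\epsilon(e-d)\rar0,
\end{equation}
where the \emph{Bourbaki ideal} $I_\epsilon$ is perfect of codimension two. When $e$ is the initial degree of $\syz(J_f)$, the degree of $R/I_\epsilon$ is the Bourbaki degree of the curve.

A finite subscheme $Z\subset\PP^2$ is \emph{Cayley--Bacharach in degree $j$} if every form of degree $j$ that vanishes on a subscheme of $Z$ of colength one vanishes on $Z$. Let $Z$ be a local complete intersection. By Serre's construction \cite[Theorem 5.1.1]{HL}, there is an extension
\begin{equation}\label{serre}
0\rar\Oc_{\PP^2}\lar E\lar\mathcal I_Z(c)\rar0
\end{equation}
with $E$ locally free if and only if $Z$ is Cayley--Bacharach in degree $c-3$.

\begin{Theorem}
Let $I\subset R=k[x_0,x_1,x_2]$ be a homogeneous perfect ideal of codimension two, let $Z=\Proj(R/I)$, and let $c$ be an integer. The following are equivalent:
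\begin{enumerate}
\item[\rm(a)] $I=I_\epsilon$ for some reduced form $f$ of degree $d+1$ and some syzygy $\epsilon$ of initial degree $e$, with $2e-d=c$.
\item[\rm(b)] $Z$ is a local complete intersection, it is Cayley--Bacharach in degree $c-3$, and $I_{c-1}=0$.
\end{enumerate}
In particular, $I$ is a Bourbaki ideal of a reduced plane curve if and only if it is generically a complete intersection.
\end{Theorem}

\begin{proof}
Assume (a). Sheafifying \eqref{bourbaki} gives \eqref{serre} with the vector bundle $E=\Tc_f(e)$. Hence $\mathcal I_Z$ is locally generated by two elements, and the Cayley--Bacharach condition holds. Moreover, $I_{c-1}\simeq\syz(J_f)_{e-1}=0$.

Assume (b), and take \eqref{serre} with $E$ locally free. By Theorem~\ref{basic}, $E\simeq\Tc_f(e)$ for some $f$ and $e$. Comparing first Chern classes gives $2e-d=c$. Taking twisted global sections in \eqref{serre} yields \eqref{bourbaki} with $I_\epsilon=I$. The degree $e$ is initial because $\syz(J_f)_{e-1}\simeq I_{c-1}=0$.

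As for the last assertion, the local complete intersection property follows from \eqref{bourbaki} for any minimal generator $\epsilon$, as was observed in the proof of \cite[Theorem 2.10]{JNS}. The other two conditions in (b) are vacuous when $c\leq1$.
\end{proof}

We also obtain all Jacobian modules $H^0_\fm(R/J_f)=J_f^{\rm sat}/J_f$. The condition below is Rao's description \cite{Rao2} of the cohomology modules of rank two bundles on the plane.

\begin{Corollary}
A nonzero graded module $N$ of finite length over $R=k[x_0,x_1,x_2]$ is, up to a shift, the Jacobian module of a reduced plane curve if and only if it has a graded presentation with $s$ generators and $s+2$ relations, for some $s$.
\end{Corollary}

\begin{proof}
The kernel $M$ of such a presentation matrix is reflexive of rank two, and $H^2_\fm(M)\simeq N$. Since $H^0_\fm(R/J_f)$ is a shift of $H^2_\fm(\syz(J_f))$, Theorem~\ref{graded} gives one implication.

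Conversely, let $M=\syz(J_f)$, and dualize a graded free resolution of $M^*$ of length one. This gives an exact sequence
\[
0\rar M\rar F_0^*\rar F_1^*\rar\Ext^1_R(M^*,R)\rar0 .
\]
The last module has finite length, hence is isomorphic to $H^2_\fm(M)$, and the ranks of $F_0$ and $F_1$ differ by two.
\end{proof}

\subsection{Relation to liaison}

Let $n\geq3$, and let $Z\subset\PP^n$ be locally Cohen--Macaulay of pure codimension two. There is an exact sequence
\[
0\rar\Ec\lar\mathcal F\lar\mathcal I_Z\rar0,
\]
where $\mathcal F$ is a direct sum of line bundles and $\Ec$ is a vector bundle with $H^1(\Ec(j))=0$ for all $j$. By Rao's theorem \cite{Rao1}, two such schemes are evenly linked if and only if the corresponding bundles $\Ec$ agree up to twist and line bundle summands.

\begin{Theorem}\label{liaison}
For $n\geq3$, every even liaison class of locally Cohen--Macaulay subschemes of $\PP^n$ of pure codimension two contains the singular scheme $\Proj(R/J_f)$ of a reduced hypersurface.
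\end{Theorem}

\begin{proof}
Let $\Ec$ represent the class. After adding line bundles we may assume that its rank is $n+s$, with $s\geq0$. A globally generated bundle of rank greater than $n$ on $\PP^n$ has a nowhere vanishing section. Applying this repeatedly to a twist of $\Ec^\vee$ and dualizing, we get
\[
0\rar E\lar\Ec\lar\Oc(j)^s\rar0
\]
with $E$ locally free of rank $n$. By Theorem~\ref{basic}, $E\simeq\Tc_f(i)$ for some reducible reduced form $f$, of degree $d+1$, say. Writing $\mathcal J_f$ for the sheaf of $J_f$, we have
\[
0\rar E\lar\Oc(i)^{n+1}\lar\mathcal J_f(d+i)\rar0 .
\]
The scheme $\Proj(R/J_f)$ is nonempty and has codimension at least two. By this sequence it is locally Cohen--Macaulay of pure codimension two. Pushing out along $E\rar\Ec$ gives
\[
0\rar\Ec\lar\mathcal G\lar\mathcal J_f(d+i)\rar0,
\]
where $\mathcal G$ is an extension of $\Oc(j)^s$ by $\Oc(i)^{n+1}$, hence a direct sum of line bundles. Rao's theorem now applies.
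\end{proof}

This answers \cite[Problem 7.5]{MN} for locally Cohen--Macaulay classes, provided no condition is imposed on the hypersurfaces of the arrangement. Our hypersurfaces need not satisfy the smoothness assumptions used in that paper.

\begin{Question}
\begin{enumerate}
\item Can the form in Theorem~\ref{graded} be chosen irreducible?
\item How does the least possible degree of $f$ grow with the Betti numbers and shifts of $M$?
\item Does Theorem~\ref{basic} hold on varieties that contain no cylinder?
\end{enumerate}
\end{Question}

\end{document}
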